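\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{On the generators of the Koszul cycles of a power of the maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the expectation of Bruns, Conca and R\"omer that certain explicit determinantal cycles generate the algebra of Koszul cycles of $\mm^c$, where $\mm$ is the maximal homogeneous ideal of a polynomial ring in $n$ variables. It holds when $n\leq 2$ or $c\leq 2$, and we construct counterexamples for all other pairs $(n,c)$ with at most 25 exceptions. We also show that for high Veronese embeddings of $\PP^3$ the products of these cycles, which include the scrollar syzygies, span an exponentially small part of one of the spaces of linear syzygies. The ground field has characteristic zero.
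\end{abstract}

\tableofcontents

\section{Introduction}
Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over a field of characteristic zero, let $\mm=(x_1,\ldots,x_n)$ and let $c\geq 1$. This article is about explicit generators for the cycles of the Koszul complex of $\mm^c$. That complex is the algebra $S\otimes\bigwedge S_c$ with differential
$$\partial\big(f[u_1,\ldots,u_t]\big)=\sum_{i=1}^t(-1)^{i-1}fu_i[u_1,\ldots,\widehat{u_i},\ldots,u_t],$$
where $f[u_1,\ldots,u_t]$ stands for $f\otimes u_1\wedge\ldots\wedge u_t$. We write $Z$ for its algebra of cycles and $H$ for its homology. The parts coming from $S_s\otimes\bigwedge^tS_c$ are denoted $Z_{t,s}$ and $H_{t,s}$, and we call $t$ the \emph{length} and $s$ the \emph{degree}. For $0\leq b<c$ one has
$$H_{p,qc+b}=K_{p,q}\big(\PP^{n-1},\mathcal{O}(b);\mathcal{O}(c)\big),$$
so $H$ collects the syzygies of the $c$-th Veronese embedding and of all line bundles on it.\\

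Bruns, Conca and R\"omer \cite[Lemma 3.4]{BCR1} wrote down the following elements of $Z_{t,s}$. For $0\leq s\leq c$ and forms $a_0,\ldots,a_t\in S_s$, $b_1,\ldots,b_t\in S_{c-s}$, put
\begin{equation}\label{detcycle}
z_{a,b}=\sum_{\sigma}\sgn(\sigma)\,a_{\sigma(0)}\,[b_1a_{\sigma(1)},\ldots,b_ta_{\sigma(t)}],
\end{equation}
where $\sigma$ runs over the permutations of $\{0,\ldots,t\}$. We call these \emph{determinantal cycles}, and we denote by $D\subseteq Z$ the subalgebra that they generate. They are the main tool in the proof in \cite{BCR1} that the $c$-th Veronese ring has property $N_{c+1}$. On the basis of computations the same authors suggested that no other generators are needed, see \cite[Remark 3.5]{BCR1}, \cite[Section 5]{BCR2} and the account in \cite[Sections 1 and 2]{CKR}. We record their suggestion as a conjecture.

\begin{conjecture}\label{conj}
One has $D=Z$. Equivalently, the classes of the determinantal cycles generate the algebra $H$.
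\end{conjecture}

Several cases are known. Bruns, Conca and R\"omer proved it in length $t\leq 2$ for all $n$ and $c$ \cite[Proposition 5.5]{BCR2}. At the opposite end, Green's vanishing theorem \cite[Theorem 3.a.1]{green} gives $Z_{t,s}=0$ for $t\geq\dim S_s$, and Lemmens \cite[Section 3]{lemmens} showed, in a general toric setting, that the last space $t=\dim S_s-1$ with $s\leq c$ has a basis of determinantal cycles. Conca, Katth\"an and Reiner proved the full conjecture for $c=2$ \cite[Theorem 2.3]{CKR}. They also noted that it fails in characteristic 2, which is why we work in characteristic zero.\\

Our main result is that the conjecture is false for almost all remaining $n$ and $c$.

\begin{theorem}\label{main}
There are Koszul cycles outside $D$ in each of the following cases.
\begin{itemize}
\item If $n\geq 5$ and $c\geq 3$ then $D_{9,2}\neq Z_{9,2}$.
\item If $n\geq 4$ and $c\geq 6$ then $D_{13,3}\neq Z_{13,3}$.
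\item If $n\geq 3$ and $c\geq 25$ then $D_{22,7}\neq Z_{22,7}$.
\end{itemize}
\end{theorem}

The cycles are explicit, and their length and degree do not depend on $n$ or $c$. Since their degree $s$ is less than $c$, they are syzygies in row zero of the Betti table of $\mathcal{O}(s)$.

\begin{corollary}\label{class}
For a given $n$, conjecture \ref{conj} holds for all $c$ if and only if $n\leq 2$. For a given $c$, it holds for all $n$ if and only if $c\leq 2$.
\end{corollary}

The pairs that we do not decide are $n=3$, $3\leq c\leq 24$ and $n=4$, $3\leq c\leq 5$.\\

One might still hope that $D$ accounts for the linear syzygies $K_{p,1}=H_{p,c}$ of the Veronese variety itself. Our second theorem shows that this fails by a wide margin.

\begin{theorem}\label{linear}
Let $c$ be sufficiently large, and put $N=\binom{c+3}{3}$ and $p=\lfloor(N-4)/5\rfloor$. For $n=4$ the image of $D_{p,c}$ in $K_{p,1}(\PP^3,\mathcal{O}(c))$ has dimension at most
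$$e^{-c^2/200}\,\dim K_{p,1}(\PP^3,\mathcal{O}(c)).$$
For every $n\geq 4$ the image of $D_{p,c}$ is a proper subspace of $K_{p,1}(\PP^{n-1},\mathcal{O}(c))$.
\end{theorem}

The classical source of linear syzygies is a factorization of the line bundle, as in the appendix by Green and Lazarsfeld to \cite{green}. For $0<s<c$, forms $f,f'\in S_{c-s}$ and $a_0,\ldots,a_p\in S_s$, the matrix with rows $(fa_j)$ and $(f'a_j)$ gives the \emph{scrollar syzygy}
$$\sum_{j=0}^p(-1)^jfa_j\,[f'a_0,\ldots,\widehat{f'a_j},\ldots,f'a_p].$$
This is $f/p!$ times a determinantal cycle. So by theorem \ref{linear} scrollar syzygies do not span the linear strand of a high Veronese embedding in any dimension $\geq 3$. For the corresponding spanning problem on canonical curves see \cite{bothmer}.\\

In section 2 we evaluate Koszul cycles at tuples of points. This gives a simple condition on a tuple under which all elements of $D_{t,s}$ vanish on it. The results above are deduced at the end of that section from statements proved in section 3. There we construct cycles that do not vanish on three such tuples, and we carry out the dimension count behind theorem \ref{linear}.

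\section{Koszul cycles and tuples of points}
\subsection*{The determinantal subalgebra}
Write $N_s=\dim S_s$. The cycle $z_{a,b}$ is multilinear and alternating in the $a_i$, and multilinear and symmetric in the $b_i$. In particular it is zero unless $t<N_s$, and the determinantal cycles of degree zero are constants. Hence for $s>0$ the space $D_{t,s}$ is spanned by products of determinantal cycles of positive degrees, with the degrees adding up to $s$ and the lengths adding up to $t$.\\

\noindent\textbf{Example.}\newline
For $t=0$ and $s=1$ we get the linear forms, so $S\subseteq D$. For $t=s=1$ we get the relations $x_i[bx_j]-x_j[bx_i]$, which generate the syzygy module of $\mm^c$. For $s=c$ and $b_i=1$ we get $t!\,\partial[a_0,\ldots,a_t]$. So $D$ contains all boundaries, and this is why the two statements in conjecture \ref{conj} are equivalent.\\

By multilinearity it suffices to use monomials in (\ref{detcycle}). So the dimensions of $D_{t,s}$, $Z_{t,s}$ and $H_{t,s}$ are unchanged by field extensions, and from now on we take $k$ algebraically closed.

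\begin{lemma}\label{retract}
If $D_{t,s}\neq Z_{t,s}$ for the pair $(n,c)$, then the same holds for $(n',c)$ whenever $n'\geq n$.
\end{lemma}
\begin{proof}
The Koszul complex in $n$ variables is a subcomplex of the one in $n'$ variables. Setting $x_{n+1}=\ldots=x_{n'}=0$ is an algebra retraction onto it, and it takes determinantal cycles to determinantal cycles. So a cycle in $n$ variables that lies in $D$ for $n'$ variables already does so for $n$ variables.
\end{proof}

\subsection*{Evaluation}
We represent points of $\PP^{n-1}$ by fixed non-zero vectors in $k^n$. For a tuple $P=(P_1,\ldots,P_t)$ of points we define a linear map
$$\ev_P:S_s\otimes\bigwedge^tS_c\rightarrow S_s:\quad f[u_1,\ldots,u_t]\mapsto f\cdot\det\big(u_i(P_j)\big)_{1\leq i,j\leq t}.$$

\begin{definition}
A \emph{splitting} of $P$ in degree $s$ consists of positive integers $s_1,\ldots,s_r$ with sum $s$ and a partition of $\{1,\ldots,t\}$ into possibly empty sets $I_1,\ldots,I_r$, such that for each $j$ we have $\#I_j<N_{s_j}$ and the points $P_i$ with $i\in I_j$ impose independent conditions on $S_{s_j}$.
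\end{definition}

\begin{lemma}\label{test}
If $s>0$ and $P$ has no splitting in degree $s$, then $\ev_P$ vanishes on $D_{t,s}$.
\end{lemma}
\begin{proof}
First consider a single determinantal cycle. Put $P_0=x=(x_1,\ldots,x_n)$, and let $\tau$ run over the permutations of $\{0,\ldots,t\}$ that fix $0$. Then
\begin{align*}
\ev_P(z_{a,b})&=\sum_{\tau}\prod_{j=1}^tb_{\tau(j)}(P_j)\sum_{\sigma}\sgn(\sigma\tau)\prod_{j=0}^ta_{\sigma\tau(j)}(P_j)\\
&=\per\big(b_i(P_j)\big)_{1\leq i,j\leq t}\cdot\det\big(a_i(P_j)\big)_{0\leq i,j\leq t},
\end{align*}
where $\per$ is the permanent. If this is not zero, then $t<N_s$ and $P_1,\ldots,P_t$ impose independent conditions on $S_s$.

For a product of determinantal cycles, Laplace expansion gives
$$\ev_P(z_1\cdots z_r)=\sum\pm\prod_{j=1}^r\ev_{(P_i)_{i\in I_j}}(z_j),$$
summed over the partitions in which $\#I_j$ is the length of $z_j$. By the first paragraph a non-zero term would give a splitting.
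\end{proof}

\subsection*{Interpolating forms}
It is easier to construct cycles in $S_s\otimes S_c^{\otimes t}$, where one asks that each of the $t$ multiplication maps to $S_{s+c}\otimes S_c^{\otimes(t-1)}$ vanishes separately, and to pass to the exterior power afterwards. Such a tensor version of Koszul cycles is used by Lemmens \cite[Section 3]{lemmens}. Reading the conditions as vanishing along diagonals in a product of copies of the variety goes back to Green \cite{green2}, see also Voisin \cite{voisin}. Below, each $y_i$ is a vector of $n$ new variables.

\begin{definition}
An \emph{interpolating form} of type $(s;d_1,\ldots,d_t)$ is a polynomial $F(x;y_1,\ldots,y_t)$, homogeneous of degree $s$ in $x$ and of degree $d_i$ in $y_i$, such that $F(y_i;y_1,\ldots,y_t)=0$ for all $i$.
\end{definition}

\noindent\textbf{Example.}\newline
For $t=N_s-1$, let $\Delta_s(x,y_1,\ldots,y_t)$ be the determinant of the matrix of values of all monomials of degree $s$ at $x,y_1,\ldots,y_t$. It is an interpolating form of type $(s;s,\ldots,s)$. When $P_1,\ldots,P_t$ impose independent conditions on $S_s$, the form $\Delta_s(x,P_1,\ldots,P_t)$ is a non-zero equation of the unique hypersurface of degree $s$ through them. We abbreviate $\Delta_1$, the determinant of $n$ vectors, by $|v_1,\ldots,v_n|$.

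\begin{lemma}\label{lift}
Let $F$ be an interpolating form of type $(s;d_1,\ldots,d_t)$ with all $d_i\leq c$.
\begin{itemize}
\item[(a)] Given $b_i\in S_{c-d_i}$, there is a cycle $z\in Z_{t,s}$ such that for all $P$
$$\ev_P(z)=\sum_{\sigma}\sgn(\sigma)\,F(x;P_{\sigma(1)},\ldots,P_{\sigma(t)})\prod_{i=1}^tb_i(P_{\sigma(i)}),$$
where $\sigma$ runs over the permutations of $\{1,\ldots,t\}$.
\item[(b)] Suppose that $F(x;P)\neq 0$, and that for each $i$ some form of degree at most $c-d_i$ vanishes at $P_1,\ldots,P_{i-1}$ but not at $P_i$. Then $\ev_P(z)\neq 0$ for some $z\in Z_{t,s}$.
\end{itemize}
\end{lemma}
\begin{proof}
Expand $F\prod_ib_i(y_i)$ as a sum of products $f(x)u_1(y_1)\cdots u_t(y_t)$ with $f\in S_s$ and $u_i\in S_c$, and let $z$ be the corresponding sum of the elements $f[u_1,\ldots,u_t]$. Vanishing for $x=y_i$ says that
$$\sum fu_i\otimes u_1\otimes\ldots\otimes\widehat{u_i}\otimes\ldots\otimes u_t=0.$$
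Up to sign, the $i$-th summand of $\partial z$ is the image of this tensor in the exterior algebra. So $z$ is a cycle, and expanding the determinant in $\ev_P$ gives (a).

For (b), multiply the $i$-th given form by a power of a linear form not vanishing at $P_i$, to obtain $b_i$ of degree $c-d_i$. A permutation contributes to the sum only if $\sigma(i)\geq i$ for all $i$. This leaves the identity, whose term is not zero.
\end{proof}

We can now deduce the statements of the introduction.

\begin{proof}[Proof of theorem \ref{main}, assuming propositions \ref{five}, \ref{four} and \ref{three}]
By lemma \ref{retract} we may take $n=5$, $4$ and $3$ respectively. In each case the relevant proposition provides a tuple $P$ and a cycle $z\in Z_{t,s}$ with $\ev_P(z)\neq 0$. By lemma \ref{test} it remains to see that $P$ has no splitting in degree $s$.

For $n=5$ and $s=2$ there are nine points, four of which are collinear. Four collinear points do not impose independent conditions on quadrics, so $r=1$ is impossible. The degrees $(1,1)$ allow at most $4+4$ points.

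For $n=4$ and $s=3$ there are thirteen points, five of which are collinear. Again $r=1$ is impossible. The degrees $(2,1)$ allow at most $9+3$ points, and $(1,1,1)$ at most $9$.

For $n=3$ and $s=7$ there are 22 points on a cubic curve $g=0$. A splitting would have $\#I_j\leq\dim(S/(g))_{s_j}=3s_j$ for all $j$, and this allows at most 21 points.
\end{proof}

\begin{proof}[Proof of corollary \ref{class}]
The negative statements follow from theorem \ref{main}. For $c=1$ all cycles of positive length are boundaries, and the case $c=2$ is \cite[Theorem 2.3]{CKR}. For $n=1$ we have $Z=S$. Let $n=2$ and write $Z_t=\bigoplus_sZ_{t,s}$. The $S$-module $Z_1$ is free and is contained in $D$. The multiplication map $\bigwedge^tZ_1\rightarrow Z_t$ is an isomorphism at every prime other than $\mm$, because there $\partial:S\otimes S_c\rightarrow S$ is a split surjection. Its source is free, its target is reflexive as the kernel of a map of free modules, and $\mm$ has height two. So it is an isomorphism.
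\end{proof}

\begin{proof}[Proof of theorem \ref{linear}, assuming lemmas \ref{lower}, \ref{balanced} and \ref{unbalanced}]
Let $n=4$, and put $\kappa=\dim H_{p,c}$ and $T=(5/4)^N4^p$. Since $\ln\frac54+\frac15\ln 4>0.5004$, we have $T\geq e^{N/2}$ for large $c$. Determinantal cycles of degree $c$ are boundaries. So the image of $D_{p,c}$ is spanned by products in which either all degrees are at most $3c/4$, or one degree equals $c-m$ with $1\leq m<c/4$. By lemmas \ref{balanced} and \ref{unbalanced} its dimension is at most
$$T\Big(e^{-0.01N+O(c^2\ln c)}+c\,e^{-c^2/150}\Big).$$
By lemma \ref{lower} we have $T\leq c^{O(1)}\kappa$. As $N\geq c^3/6$, the first statement follows. Moreover $\kappa>0$, so $D_{p,c}\neq Z_{p,c}$. By lemma \ref{retract} this persists for all $n\geq 4$, and the second statement follows because $D$ contains the boundaries.
\end{proof}

\section{Constructions and estimates}
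\subsection*{Collinear points}
In five and in four variables we use the same device. We take two different products of determinants that vanish at $y_1,\ldots,y_{t-1}$, and we form the member of their pencil that passes through $y_t$.

\begin{proposition}\label{five}
Let $n=5$ and $c\geq 3$. There are a cycle $z\in Z_{9,2}$ and a tuple $P$ of nine points, four of them collinear, such that $\ev_P(z)\neq 0$.
\end{proposition}
\begin{proof}
Put
\begin{align*}
Q(x)&=|x,y_1,y_2,y_5,y_6|\cdot|x,y_3,y_4,y_7,y_8|,\\
Q'(x)&=|x,y_1,y_2,y_5,y_7|\cdot|x,y_3,y_4,y_6,y_8|.
\end{align*}
Then $F=Q(x)Q'(y_9)-Q'(x)Q(y_9)$ is an interpolating form of type $(2;2,\ldots,2)$. Let $z$ be the cycle of lemma \ref{lift}(a) for
$$b_1=b_3=x_1^{c-2},\qquad b_2=b_4=x_1^{c-3}x_2,\qquad b_5=\ldots=b_9=x_3^{c-2}.$$
Choose distinct scalars $\lambda_1,\ldots,\lambda_4$ and distinct scalars $\mu_5,\ldots,\mu_9$, and let
$$P_i=(1,\lambda_i,0,0,0)\quad(i\leq 4),\qquad P_i=(0,0,1,\mu_i,\mu_i^2)\quad(i\geq 5).$$
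We write $V(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$, and similarly $V(\mu)$.

For $h,h'\leq 4$ and $i,j\geq 5$ we have
$$|x,P_h,P_{h'},P_i,P_j|=(\lambda_{h'}-\lambda_h)(\mu_j-\mu_i)L_{ij}(x),$$
where $L_{ij}=x_5-(\mu_i+\mu_j)x_4+\mu_i\mu_jx_3$. These linear forms satisfy $L_{ij}(P_9)=(\mu_9-\mu_i)(\mu_9-\mu_j)$ and
$$L_{56}L_{78}-L_{57}L_{68}=(\mu_8-\mu_5)(\mu_7-\mu_6)(x_3x_5-x_4^2).$$
Therefore
$$F(x;P)=(\lambda_2-\lambda_1)^2(\lambda_4-\lambda_3)^2\,V(\mu)\,(x_3x_5-x_4^2).$$

By the choice of the $b_i$, only permutations that preserve $\{1,2,3,4\}$ contribute to $\ev_P(z)$. The signed sum of $V(\mu)$ over the permutations of the $\mu_i$ is $120V(\mu)$. We also need the signed sum, over the permutations of the $\lambda_i$, of
$$\lambda_2\lambda_4(\lambda_2-\lambda_1)^2(\lambda_4-\lambda_3)^2=(\lambda_2^3-2\lambda_1\lambda_2^2+\lambda_1^2\lambda_2)(\lambda_4^3-2\lambda_3\lambda_4^2+\lambda_3^2\lambda_4).$$
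Only monomials with four distinct exponents survive. The exponent vectors $(0,3,1,2)$ and $(1,2,0,3)$ are even permutations of $(0,1,2,3)$ and have coefficient $-2$. The other two, $(0,3,2,1)$ and $(2,1,0,3)$, are odd and have coefficient $1$. So the sum is $-6V(\lambda)$, and
$$\ev_P(z)=-720\,V(\lambda)V(\mu)\,(x_3x_5-x_4^2),$$
which is not zero.
\end{proof}

\begin{proposition}\label{four}
Let $n=4$ and $c\geq 6$. There are a cycle $z\in Z_{13,3}$ and a tuple $P$ of thirteen points, five of them collinear, such that $\ev_P(z)\neq 0$.
\end{proposition}
\begin{proof}
Put
\begin{align*}
G(x)&=|x,y_4,y_5,y_{11}|\cdot\Delta_2(x,y_1,y_2,y_3,y_6,\ldots,y_{10},y_{12}),\\
G'(x)&=|x,y_4,y_5,y_{12}|\cdot\Delta_2(x,y_1,y_2,y_3,y_6,\ldots,y_{10},y_{11}).
\end{align*}
Then $F=G(x)G'(y_{13})-G'(x)G(y_{13})$ is an interpolating form of degree 3 in $x$. Let $P_1,\ldots,P_5$ be distinct points on a line $L$, and let $P_6,\ldots,P_{13}$ be general points of $\PP^3$. The quadrics through $P_1,P_2,P_3$ are those containing $L$. They form a space of dimension 7, on which $P_6,\ldots,P_{12}$ impose independent conditions. So after substituting the $P_i$, both $G$ and $G'$ are non-zero products of a plane and a quadric.

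The two planes are different. If $G$ and $G'$ were proportional, the plane of $G'$ would divide the quadric of $G$. That plane contains none of $P_6,\ldots,P_{10}$, so these five general points would lie on the residual plane, which is absurd. Hence $G$ and $G'$ are linearly independent, and $F(x;P)\neq 0$ because $P_{13}$ is general.

The table lists the degree $d_i$ of $F$ in $y_i$, and the degree $d_i'$ of a form that vanishes at $P_1,\ldots,P_{i-1}$ but not at $P_i$. For $i\geq 6$ we use quadrics and cubics containing $L$, which form spaces of dimension 7 and 16.
$$\begin{array}{c|cccccccc}
i&1&2&3&4&5&6,\ldots,10&11,12&13\\ \hline
d_i&4&4&4&2&2&4&3&3\\
d_i'&0&1&2&3&4&2&2&3
\end{array}$$
In every column $d_i+d_i'\leq 6$, so lemma \ref{lift}(b) applies.
\end{proof}

\subsection*{Points on a plane cubic}
Now let $n=3$. Here our interpolating form will be $|x,\xi(x),\xi'(x)|$, where $\xi$ and $\xi'$ are triples of cubics. This septic vanishes at every point $P$ with $\xi(P)\in kP$ or $\xi'(P)\in kP$, and each triple will take care of eleven points. Geometrically, $\xi$ and $\xi'$ represent sections of the twisted tangent bundle $T_{\PP^2}(2)$. The difficulty is to keep them from degenerating when the eleven points lie on a cubic.

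Fix a smooth cubic $C$ with equation $g$, and let $h$ be the class of a line section. By Riemann--Roch a line bundle of degree $d>0$ on $C$ has a $d$-dimensional space of sections, and all sections of $\mathcal{O}_C(jh)$ are restrictions of forms. Let $U\subseteq S_3^3$ be the space of triples $fx+gw$ with $f\in S_2$ and $w\in k^3$. Taking the cross product with $x$ shows that $fx+gw=0$ only for $w=0$ and $f=0$. So $U$ has dimension 9. Fix a complement $W$ of $U$ in $S_3^3$; it has dimension 21.

\begin{lemma}\label{twelve}
Suppose that a quartic $q$ cuts $C$ in twelve distinct points $P_1,\ldots,P_{11},R$, and let $\tau\in W$.
\begin{itemize}
\item[(a)] If $\tau(P_i)\in kP_i$ for all $i\neq j$, then $|P_j,R,\tau(P_j)|=0$.
\item[(b)] If $\tau(P_i)\in kP_i$ for all $i$, then $\tau=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Subtracting eleven of the twelve points from $4h$ leaves a divisor of degree one. So a quartic vanishing at eleven of them is a scalar multiple of $q$ modulo $g$, and it vanishes at the twelfth as well. Applying this to $|x,R,\tau(x)|$ gives (a).

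In (b), the entries of the cross product $x\times\tau$ are quartics vanishing at $P_1,\ldots,P_{11}$. So $x\times\tau\equiv qw$ modulo $g$ for some $w\in k^3$. The scalar product with $x$ gives $q\,(x\cdot w)\equiv 0$ modulo $g$, whence $w=0$. Thus $x\times\tau=g\ell$ for a triple $\ell$ of linear forms with $x\cdot\ell=0$. By exactness of the Koszul complex of $x_1,x_2,x_3$ we have $\ell=x\times w'$ for some $w'\in k^3$. Then $x\times(\tau-gw')=0$, and by exactness again $\tau-gw'=fx$ with $f\in S_2$. So $\tau\in U\cap W=0$.
\end{proof}

In the next lemma all points and all vectors $y_i$ have first coordinate 1.

\begin{lemma}\label{field}
There is a triple $\xi(x;y_1,\ldots,y_{11})$ of cubic forms in $x$, whose coefficients are polynomials of degree at most 17 in each $y_i$, with the following properties.
\begin{itemize}
\item For all values of the $y_i$ and for each $i$, the vector $\xi(y_i;y_1,\ldots,y_{11})$ is a multiple of $y_i$.
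\item If $P_1,\ldots,P_{11},R$ are as in lemma \ref{twelve} and $P_{10},P_{11},R$ are not collinear, then $\xi(x;P_1,\ldots,P_{11})$ is a non-zero scalar multiple of $g(x)R$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the following conditions on $(v,\tau_{10},\tau_{11})\in k^3\oplus W\oplus W$:
\begin{equation}\label{system}
\tau_j(y_i)-\delta_{ij}v\in ky_i\qquad(j=10,11,\quad i=1,\ldots,11).
\end{equation}
For $y=(1,\alpha,\beta)$ we express the condition $\eta\in ky$ by the two equations $\eta_2-\alpha\eta_1=\eta_3-\beta\eta_1=0$. In this way (\ref{system}) becomes a homogeneous linear system of 44 equations in 45 unknowns. The signed maximal minors of its matrix form a solution $(v,\tau_{10},\tau_{11})$ that depends polynomially on the $y_i$.

The rows come in pairs, one for each $(i,j)$, and such a pair involves only $y_i$. Its $2\times 2$ minors have the form $|y_i,\eta,\eta'|$, where the entries of $\eta$ and $\eta'$ have degree at most 3 in $y_i$. So these minors have degree at most 7. Each $y_i$ occurs in two pairs, and Laplace expansion along the pairs shows that our solution has degree at most 14 in each $y_i$.

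Let $G(x)=\Delta_3(x,y_1,\ldots,y_9)$ and put
$$\xi=G(x)\,v-G(y_{10})\,\tau_{10}(x)-G(y_{11})\,\tau_{11}(x).$$
This has degree at most 17 in each $y_i$. For $i\leq 9$ we have $G(y_i)=0$, and both $\tau_j(y_i)$ are multiples of $y_i$. For $i=10,11$ we have $\xi(y_i)\equiv G(y_i)v-G(y_i)v=0$ modulo $y_i$. This proves the first property.

Now substitute $y_i=P_i$ and take any solution of (\ref{system}). Lemma \ref{twelve}(a) gives $|P_{10},R,v|=|P_{11},R,v|=0$, so $v\in kR$. If $v=0$ then $\tau_{10}=\tau_{11}=0$ by lemma \ref{twelve}(b). Hence the solution space has dimension at most one and the matrix has rank 44. The solution given by the minors is therefore not zero, and its component $v$ is a non-zero multiple of $R$.

The only cubic through $P_1,\ldots,P_9$ is $C$. Otherwise $P_1+\ldots+P_9\sim 3h$, so that $P_{10}+P_{11}+R\sim h$ and these three points would be collinear. So $G$ specializes to a non-zero multiple of $g$. In particular $G(P_{10})=G(P_{11})=0$, and the second property follows.
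\end{proof}

\begin{proposition}\label{three}
Let $n=3$ and $c\geq 25$. There are a cycle $z\in Z_{22,7}$ and a tuple $P$ of 22 points on $C$ such that $\ev_P(z)\neq 0$.
\end{proposition}
\begin{proof}
Homogenize
$$\big|x,\ \xi(x;y_1,\ldots,y_{11}),\ \xi(x;y_{12},\ldots,y_{22})\big|$$
to degree 17 in each $y_i$. By the first property in lemma \ref{field} the result is an interpolating form $F$ of type $(7;17,\ldots,17)$.

Two general quartics cut $C$ in 24 distinct points, none of which lies on $x_1=0$. Label the points of the first as $P_1,\ldots,P_{11},R$ and those of the second as $P_{12},\ldots,P_{22},R'$, in such a way that neither $P_{10},P_{11},R$ nor $P_{21},P_{22},R'$ are collinear. By the second property, $F(x;P)$ is a non-zero multiple of $g^2\,|x,R,R'|$. This is not zero because $R\neq R'$.

For $i\leq 22$ the divisor $8h-P_1-\ldots-P_{i-1}$ has degree at least 3, so it has no base points. Thus some form of degree 8 vanishes at $P_1,\ldots,P_{i-1}$ but not at $P_i$. Since $17+8\leq c$, lemma \ref{lift}(b) applies.
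\end{proof}

\subsection*{Counting linear syzygies}
For the rest of the article $n=4$, so that
\begin{equation}\label{Ns}
N_s=\tfrac16s^3+s^2+\tfrac{11}{6}s+1.
\end{equation}
As before $N=N_c$, $p=\lfloor(N-4)/5\rfloor$ and $T=(5/4)^N4^p$. All estimates are for $c\rightarrow\infty$, with absolute implied constants.

\begin{lemma}\label{lower}
We have $\ln\dim H_{p,c}\geq\ln T-O(\ln c)$.
\end{lemma}
\begin{proof}
The forms $x_1^c,\ldots,x_4^c$ are a regular sequence and are part of a basis of $S_c$. So $H$ is also the homology of $\bar S\otimes\bigwedge\bar S_c$, where $\bar S=S/(x_1^c,\ldots,x_4^c)$. Put $E=N-4=\dim\bar S_c$. For $c\geq 3$ we have
$$\dim\bar S_{2c}=N_{2c}-4N+6=4E-4c^2-11c+15\leq 4E-4c^2.$$
From $5p\leq E\leq 5p+4$ we get $\binom{E}{p+1}\leq 4\binom Ep$ and $\binom{E}{p-1}\leq\frac14\binom Ep$. Hence
$$\dim H_{p,c}\geq E\binom Ep-\binom{E}{p+1}-(4E-4c^2)\binom{E}{p-1}\geq(c^2-4)\binom Ep.$$
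By Stirling's formula $\ln\binom Ep=N\ln\frac54+p\ln 4+O(\ln c)$.
\end{proof}

The span of the determinantal cycles of length $t$ and degree $s$ is a quotient of $\bigwedge^{t+1}S_s\otimes\mathrm{Sym}^tS_{c-s}$. So its dimension is at most
$$\nu(t,s)=\binom{N_s}{t+1}\binom{N_{c-s}+t-1}{t}.$$

\begin{lemma}\label{balanced}
The products of determinantal cycles whose degrees lie between $1$ and $3c/4$ and add up to $c$ span a space of dimension at most $e^{0.49N+O(c^2\ln c)}$.
\end{lemma}
\begin{proof}
We claim that for $1\leq s\leq 3c/4$ and $\theta=s/c$
\begin{equation}\label{claim}
\ln\sum_{t\geq 0}\nu(t,s)\leq 0.49\,\theta N+O(sc\ln c).
\end{equation}
Adding this over the factors bounds the span for a given sequence of degrees. There are at most $2^c$ such sequences, so the claim implies the lemma.

For real $w>1$ we have $\binom{N_s}{t+1}\leq(1+w)^{N_s}w^{-t}$. Summing the binomial series gives
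\begin{equation}\label{series}
\ln\sum_{t\geq 0}\nu(t,s)\leq N_s\ln(1+w)+N_{c-s}\ln\frac{w}{w-1}.
\end{equation}

\noindent\underline{Case 1: $\theta\leq 1/4$.}\newline
Take $w=1+\theta^{-2}$. By (\ref{Ns}) we have $N_s\leq\theta^3N+4s^2$, and clearly $N_{c-s}\leq N$. So the right side of (\ref{series}) is at most
$$\theta N\big(\theta^2\ln(2+\theta^{-2})+\theta\big)+O(s^2\ln c).$$
The expression in brackets increases with $\theta$ and is less than $0.44$ at $\theta=1/4$.\\

\noindent\underline{Case 2: $1/4\leq\theta\leq 3/4$.}\newline
For fixed $w$ the right side of (\ref{series}) is $\theta N\psi_w(\theta)+O(c^2)$, where
$$\psi_w(\theta)=\theta^2\ln(1+w)+\frac{(1-\theta)^3}{\theta}\ln\frac{w}{w-1}.$$
This function is convex on $(0,1)$, because $(1-\theta)^3/\theta$ has second derivative $2\theta^{-3}-2$. So on an interval it is bounded by its values at the endpoints. We use three values of $w$; the entries in the last two columns are rounded up.
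$$\begin{array}{c|c|c|c}
\text{interval}&w&\psi_w\text{ at left end}&\psi_w\text{ at right end}\\ \hline
{[0.25,\,0.45]}&6&0.430&0.462\\
{[0.45,\,0.60]}&2&0.479&0.470\\
{[0.60,\,0.75]}&6/5&0.475&0.481
\end{array}$$
All are below $0.49$, and $c^2=O(sc)$ in this case. This proves (\ref{claim}).
\end{proof}

\begin{lemma}\label{unbalanced}
Let $c$ be sufficiently large and $1\leq m<c/4$. The products of determinantal cycles of total length $p$ and total degree $c$ that have a factor of degree $c-m$ span a space of dimension at most $Te^{-mc^2/150}$.
\end{lemma}
\begin{proof}
Put $A=N_{c-m}$ and $B=N_m$. Since $B\leq(1/64+o(1))N$, we may assume that $B<p$ and $B+p\leq N/4$. The remaining factors have degrees $s_j$ adding up to $m$. By (\ref{Ns}) the function $s\mapsto N_s-1$ is superadditive, so if the product is not zero their total length $u$ satisfies $u\leq\sum_j(N_{s_j}-1)<B$. Their product lies in $S_m\otimes\bigwedge^uS_c$. Hence the dimension that we want is at most
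$$\sum_{u=0}^{B-1}\binom{A}{p-u+1}\binom{B+p-u-1}{p-u}\,B\binom Nu.$$
Let $M=(eN/4B)^B$. We use the inequality $\binom ij\leq(ei/j)^j$ and the fact that $(eN/4u)^u$ increases for $u\leq N/4$. They give
$$\binom{B+p-u-1}{p-u}\leq\binom{B+p}{B}\leq M\qquad\text{and}\qquad\binom Nu\leq 4^uM.$$
Also $\binom{A}{p-u+1}\leq(5/4)^A4^{p-u+1}$ by the binomial theorem. So the sum is at most $4B^2M^2(5/4)^A4^p$. The logarithm of the ratio of this bound to $T$ is
\begin{equation}\label{ratio}
-(N-A)\ln\frac54+2B\ln\frac{eN}{4B}+O(\ln c).
\end{equation}

Put $\theta=m/c<1/4$. By (\ref{Ns}),
$$(N-A)\ln\frac54\geq(3-3\theta+\theta^2)\ln\frac54\cdot\frac{mc^2}{6}\geq\frac{37}{16}\ln\frac54\cdot\frac{mc^2}{6}\geq 0.516\,\frac{mc^2}{6}.$$
If $m\leq\sqrt c$, the second term of (\ref{ratio}) is $O(m^3\ln c)=o(mc^2)$. If $m>\sqrt c$, then $B=(1+o(1))\theta^3N$ uniformly in $m$, and the second term is
$$(1+o(1))\cdot 2\theta^2\ln\frac{e}{4\theta^3}\cdot\frac{mc^2}{6}.$$
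The function $2\theta^2\ln(e/4\theta^3)$ increases on $(0,1/4]$, and its value at $1/4$ is $\frac18\ln(16e)<0.472$. In both cases (\ref{ratio}) is at most $-0.044\,mc^2/6+O(\ln c)$ for large $c$. This is less than $-mc^2/150$ once $c$ is large enough.
\end{proof}

\end{document}
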